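\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Po}{\mathbf P}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathscr E}
\newcommand{\W}{\mathscr W}
\newcommand{\J}{\mathscr J}
\newcommand{\F}{\mathscr F}
\newcommand{\D}{\mathscr D}
\newcommand{\Rob}{\mathcal R}
\newcommand{\hB}{\widehat B}
\newcommand{\hu}{\widehat u}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ord}{ord}
\let\le\leqslant
\let\ge\geqslant
\allowdisplaybreaks

\begin{document}

\title[Slow and spherical bubbling in the null case]{Slow and spherical bubbling of the prescribed $Q$-curvature equation in the null case}
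\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g_0)$ be a closed $4$-manifold with zero $Q$-curvature whose Paneitz operator $\Po$ is non-negative and annihilates only constants. Let $f_0$ be any non-constant smooth function with $\max_Mf_0=0$. We determine how the least energy solutions of
\[
\Po u=(f_0+\lambda)e^{4u}
\]
degenerate as $\lambda\searrow0$. Along every sequence exactly one bubble forms. If the Hessian of $f_0$ vanishes at some maximum point, the bubble is spherical. Otherwise it is a non-spherical ``slow'' bubble of total curvature $12\pi^2$, and the least energy is $18\pi^2\log(1/\lambda)+\mathrm{const}+o(1)$. Thus slow blow-up, which Ng\^o and Zhang left as a possibility, is the generic behavior. We also locate the blow-up point, identify the limit metric away from it, and treat the $Q$-curvature flow. The dichotomy extends to all even dimensions, although the constant term of the energy may fail to exist from dimension six on.
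\end{abstract}

\maketitle

\section{Introduction}

When a prescribed curvature function approaches one that cannot be realized in a given conformal class, the corresponding metrics have to degenerate. This paper describes the degeneration of the metrics of least energy when the total curvature is zero.

\subsection{The Kazdan--Warner metrics on the torus}

By a theorem of Kazdan and Warner \cite{KW}, a smooth function $f\not\equiv0$ on a flat $2$-torus is the Gaussian curvature of a conformal metric precisely when it changes sign and has negative mean. Such a metric can be found by constrained minimization. For $f=f_0+\lambda$ with $\max f_0=0$, Galimberti \cite{Ga} proved that the minimizers bubble along suitable sequences $\lambda\searrow0$. At non-degenerate maxima, Struwe \cite{Str} showed by means of a Liouville theorem that the bubbles are spherical, and he obtained the same picture for the curvature flow. Li and Xu then reduced the number of bubbles to one; see the account in \cite[Section 1]{Li}.

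\subsection{The $Q$-curvature equation in the null case}

Throughout, $(M,g_0)$ is a closed connected manifold of even dimension $n=2m$, with unit volume and zero $Q$-curvature. We denote by $\Po$ its GJMS operator of order $n$ \cite{GJMS}. This is a self-adjoint operator with leading term $(-\Delta)^m$, and it is the Paneitz operator if $n=4$. We always assume that \emph{$\Po$ is non-negative and its kernel consists of the constants}.

Fix a non-constant $f_0\in C^\infty(M)$ with $\max_Mf_0=0$. For $0<\lambda<\lambda_0:=-\int_Mf_0$ put $f_\lambda=f_0+\lambda$ and
\begin{gather*}
X_\lambda^*=\Big\{u\in H^m(M):\int_Mf_\lambda e^{nu}=0,\ \int_Me^{nu}=1\Big\},\\
\E(u)=\frac n2\langle\Po u,u\rangle,\qquad \beta_\lambda=\min_{X_\lambda^*}\E .
\end{gather*}
The minimum is attained, and every minimizer $u_\lambda$ is a smooth solution of
\[
\Po u_\lambda=\alpha_\lambda f_\lambda e^{nu_\lambda}
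\]
with $\alpha_\lambda>0$; see \cite{KW,GX} and \cite[Theorem 2.1]{Li}. Hence $\widetilde u_\lambda=u_\lambda+\frac1n\log\alpha_\lambda$ gives a metric $e^{2\widetilde u_\lambda}g_0$ of $Q$-curvature $f_\lambda$. Our starting point is the following result.

\begin{theorem}[see Ng\^o--Zhang \cite{NZ}]\label{thmNZ}
Let $n=4$ and let all maximum points of $f_0$ be non-degenerate. Along a suitable sequence $\lambda_k\searrow0$, the minimizers blow up at no more than eight maximum points. At each such point $x$, a rescaling converges either to a spherical metric or to a ``slow bubble'', that is, a solution of
\begin{equation}\label{slow}
\Delta^2w=\Big(1+\frac12\Hess_{f_0}(x)[z,z]\Big)e^{4w}\quad\text{in }\R^4 .
\end{equation}
\end{theorem}

Ng\^o and Zhang also obtained the bound $\beta_\lambda\le(64\pi^2+o(1))\log(1/\lambda)$. For degenerate maxima they proved a weaker bubbling statement, assuming that $M$ is locally conformally flat and that $f_0$ satisfies a cone condition, their Condition~A.

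Let $\gamma=(n-1)!\,|\mathbb S^n|/2$. A smooth function $w$ on $\R^n$ is called \emph{normal} if $F=(-\Delta)^mw$ is integrable and
\begin{equation}\label{normal}
w(z)=\frac1\gamma\int_{\R^n}\log\frac{|\zeta|}{|z-\zeta|}\,F(\zeta)\,d\zeta+\mathrm{const}.
\end{equation}
Struwe \cite{Str2} excluded normal solutions of the analogue of \eqref{slow} with a negative definite quartic form. In contrast, Hyder and Martinazzi \cite{HM} proved that $\Delta^2w=(1-|z|^2)e^{4w}$ has a normal solution of total curvature $\Lambda$ if and only if $12\pi^2\le\Lambda<16\pi^2$. So no Liouville theorem can decide the alternative in Theorem~\ref{thmNZ}. To our knowledge, the strongest result on the minimizers so far is the next one, which rests on a higher order Bol inequality.

\begin{theorem}[see Li \cite{Li}]\label{thmLi}
Let $n\ge4$. Suppose that $f_0$ has finitely many maximum points, that its leading Taylor term at each of them is negative definite, and that one of these terms has degree at least $n$. Then, along a suitable sequence $\lambda_k\searrow0$, the minimizers form exactly one bubble, which is spherical. Moreover, both $\lambda_k\alpha_{\lambda_k}$ and $\beta_{\lambda_k}/\log(1/\lambda_k)$ tend to $2\gamma$.
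\end{theorem}

This does not cover the generic situation of Theorem~\ref{thmNZ}, nor does it tell whether slow bubbles ever occur. In addition, both theorems concern only special sequences $\lambda_k$, which are produced by a monotonicity argument.

\section{Main results}

\subsection{Bubbling metrics in the static case}

In dimension four we need no further hypothesis on $f_0$, on $M$, or on the sequence. Let
\[
M_\flat=\{x\in M:f_0(x)=0,\ \Hess_{f_0}(x)=0\}.
\]

\begin{theorem}\label{main}
Let $n=4$. Put $(\Lambda,V)=(16\pi^2,16\pi^2)$ if $M_\flat\ne\emptyset$, and $(\Lambda,V)=(12\pi^2,18\pi^2)$ if $M_\flat=\emptyset$. There is a constant $\W_*$ such that, for any choice of minimizers,
\[
\beta_\lambda=V\log(1/\lambda)+\W_*+o(1),\qquad\lambda\alpha_\lambda\to V\qquad\text{as }\lambda\searrow0 .
\]
Every sequence $\lambda_k\searrow0$ has a subsequence for which there are $x_k\to x_\infty$ with $f_0(x_\infty)=0$ and $r_k\to0$ such that the following hold.
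\begin{enumerate}[label=\rm(\roman*)]
\item $\widetilde u_{\lambda_k}\to\widetilde u_\infty$ in $C^\infty_{\rm loc}(M\setminus\{x_\infty\})$, where $\Po\widetilde u_\infty=f_0e^{4\widetilde u_\infty}+\Lambda\delta_{x_\infty}$ on $M$.
\item $u_{\lambda_k}(\exp_{x_k}(r_kz))+\log r_k\to\hu(z)$ in $C^\infty_{\rm loc}(\R^4)$. The limit is normal, it has total curvature $\int_{\R^4}\Delta^2\hu=\Lambda$, and it carries all the volume: $\int_{\R^4}e^{4\hu}=1$. Moreover:
\begin{enumerate}[label=\rm(\alph*)]
\item If $M_\flat\neq\emptyset$, then $x_\infty\in M_\flat$, $r_k=\lambda_k^{1/4+o(1)}$, and up to translation and dilation
\[
\hu(z)=\log\frac2{1+|z|^2}-\frac14\log\frac{8\pi^2}3 .
\]
\item If $M_\flat=\emptyset$, then $r_k=\sqrt{\lambda_k}$ and
\[
\Delta^2\hu=18\pi^2\Big(1+\frac12\Hess_{f_0}(x_\infty)[z,z]\Big)e^{4\hu}.
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of Theorem~\ref{thmNZ} there is thus one blow-up point, and the spherical alternative never occurs. The minimizers select the endpoint $12\pi^2$ of the range found in \cite{HM}. Applying (b) on a flat torus, we also see that $\Delta^2w=(1-\Pi)e^{4w}$ has a normal solution of total curvature $12\pi^2$ and volume $18\pi^2$ for every non-zero quadratic form $\Pi\ge0$, even a degenerate one.
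\end{remark}

Theorem~\ref{main} is a special case of results valid for all even $n\ge2$. Let $\ord(x)\in\{0,2,4,\dots,\infty\}$ be the order of vanishing of $f_0$ at $x$, and set
\begin{gather*}
p=\min\Big\{n,\ \sup_M\ord\Big\},\qquad M_*=\{x\in M:\ord(x)\ge p\},\\
a=1+\frac pn,\qquad\Lambda=a\gamma,\qquad V=\frac{n+p}{2p}\,\Lambda .
\end{gather*}
For $n=4$ these are the constants of Theorem~\ref{main}. For $x\in M_*$ and $p<n$, let $\Pi_x\not\equiv0$ be the term of degree $p$ in the Taylor expansion of $-f_0\circ\exp_x$. If $p=n$, we put $\Pi_x=0$.

Let $\lambda_k\searrow0$ and $u_k\in X^*_{\lambda_k}$. We say that $(u_k)$ has \emph{bounded excess} if $\E(u_k)-\beta_{\lambda_k}$ is bounded, and that it is \emph{almost minimizing} if this difference tends to zero. We call it \emph{almost critical} if the $u_k$ are smooth and
\begin{equation}\label{error}
\Po u_k=(\alpha_kf_{\lambda_k}+\omega_k)e^{nu_k},\qquad\int_M\omega_k^2e^{nu_k}\to0,
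\end{equation}
for some real numbers $\alpha_k$, on which no sign or bound is imposed.

\begin{theorem}\label{general}
For every even $n$ and every $f_0$ we have $\beta_\lambda=V\log(1/\lambda)+O(1)$. If $(u_k)$ has bounded excess, then along a subsequence there are $x_k\to x_\infty\in M_*$ and radii $r_k$, with $r_k=\lambda_k^{1/p}$ if $p<n$ and $r_k=\lambda_k^{1/n+o(1)}$ if $p=n$, such that the following hold with $\Gamma_k(z)=\exp_{x_k}(r_kz)$.
\begin{enumerate}[label=\rm(\roman*)]
\item $U_k:=u_k-\frac1n\log\lambda_k\rightharpoonup U$ in $H^m_{\rm loc}(M\setminus\{x_\infty\})$.
\item $\hu_k:=u_k\circ\Gamma_k+\log r_k\rightharpoonup\hu$ in $H^m_{\rm loc}(\R^n)$, and $\int_{\R^n}e^{n\hu}=1$. The functions $-\lambda_k^{-1}f_0\circ\Gamma_k$ converge in $C^\infty_{\rm loc}$ to a polynomial $\Pi\ge0$ of degree at most $p$. If $p<n$, its leading part is $\Pi_{x_\infty}$.
\item If $(u_k)$ is also almost critical, then $\lambda_k\alpha_k\to V_\infty\in[\Lambda,\infty)$, and $U_k$ and $\hu_k$ converge in $H^n_{\rm loc}$, or in $C^\infty_{\rm loc}$ if $\omega_k=0$. The limit $\hu$ is normal, and
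\begin{equation}\label{limit}
\begin{gathered}
\Po U=V_\infty f_0e^{nU}+\Lambda\delta_{x_\infty},\\
(-\Delta)^m\hu=V_\infty(1-\Pi)e^{n\hu},\qquad\int_{\R^n}(-\Delta)^m\hu=\Lambda .
\end{gathered}
\end{equation}
\end{enumerate}
\end{theorem}

We call $f_0$ \emph{tame} if $p\in\{2,n\}$, or if $\Pi_x$ is positive definite for all $x\in M_*$. In dimensions two and four every $f_0$ is tame. In \eqref{defW} below we define a renormalized energy $\W$ on $M_*$, and we write $\W_*=\inf_{M_*}\W$.

\begin{theorem}\label{fine}
Let $f_0$ be tame. Then $\W_*$ is finite and
\[
\beta_\lambda=V\log(1/\lambda)+\W_*+o(1),\qquad\lambda\alpha_\lambda\to V\qquad\text{as }\lambda\searrow0.
\]
If $(u_k)$ is almost minimizing, then the subsequence and the points $x_k$ in Theorem~\ref{general} can be chosen so that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\W(x_\infty)=\W_*$, $\Pi=\Pi_{x_\infty}$, and $U_k$ and $\hu_k$ converge strongly in $H^m_{\rm loc}$;
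\item $\hu$ is normal and \eqref{limit} holds with $V_\infty=V$, even if $(u_k)$ is not almost critical;
\item $U$ depends only on $x_\infty$, and if $p=n$ then $\hu$ is spherical.
\end{enumerate}
\end{theorem}

Consequently, in all even dimensions and for all $f_0$, the minimizers form a single bubble, and it is spherical if and only if $f_0$ vanishes somewhere to order at least $n$. For the finer asymptotics, tameness cannot be dropped.

\begin{theorem}\label{counter}
On the flat torus $\R^n/\mathbf Z^n$ with $n\ge6$ even, there is a function $f_0$ for which neither $\beta_\lambda-V\log(1/\lambda)$ nor $\lambda\alpha_\lambda$ converges as $\lambda\searrow0$.
\end{theorem}

We do not prove that the slow profile is unique; compare the open problems in \cite{HM}.

Unlike those in \cite{NZ,Li}, our proofs do not start from the equation. We show directly that a function of bounded excess is within bounded $H^m$-distance of a constant plus one truncated Green's function with coefficient $\Lambda$. We then match upper and lower bounds for the energy, in the spirit of \cite{DJLW}. The bound on $\lambda\alpha_\lambda$ comes last.

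\subsection{Bubbling metrics along the prescribed curvature flow}

For $n=4$, the flow of \cite{NZflow} is
\begin{equation}\label{flow}
u_t=\alpha(t)f_\lambda-Q_g,\qquad g=e^{2u}g_0,\qquad\alpha(t)=\frac{\int_Mf_\lambda Q_g\,d\mu_g}{\int_Mf_\lambda^2\,d\mu_g}.
\end{equation}
Bubbling for \eqref{flow} is proved in \cite[Theorem 2.6]{NZ} for suitable parameters, initial data and large times, under the hypothesis that the limiting value of $\alpha(t)$ is positive. That hypothesis turns out to be automatic.

\begin{theorem}\label{mainflow}
Let $n=4$, let $\lambda_k\searrow0$ be arbitrary, and let $(u^k(t),\alpha^k(t))$ solve \eqref{flow} with $\lambda=\lambda_k$ and smooth initial data in $X^*_{\lambda_k}$. There are times $\tau_k$ such that $u_k=u^k(t_k)$ and $\alpha_k=\alpha^k(t_k)$ have the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item If the initial data have bounded excess and $t_k\ge\tau_k$, then all conclusions of Theorem~\ref{general} hold. In particular, $\alpha_k>0$ for large $k$.
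\item If the initial data are almost minimizing, then the conclusions of Theorem~\ref{fine} hold for arbitrary $t_k\ge0$. If also $t_k\ge\tau_k$, then $\lambda_k\alpha_k\to V$, and statements {\rm(i)} and {\rm(ii)} of Theorem~\ref{main} hold for $u_k$ with convergence in $H^4_{\rm loc}$.
\end{enumerate}
\end{theorem}

\tableofcontents

\section{Notations and preliminaries}

We write $h=-f_0\ge0$, so that $u\in X_\lambda^*$ means $\int_Me^{nu}=1$ and $\int_Mhe^{nu}=\lambda$. The mean of $w$ over a set $\Omega$ is $w_\Omega$, and $\overline w=w_M$. Geodesic balls are denoted by $B_r(x)$, and Euclidean balls about the origin by $\hB_R$. We fix a small radius $r_0<1/e$, depending only on $(M,g_0,f_0)$.

Given $x_k\to x$ and $r_k\to0$, we identify tangent spaces with $\R^n$ by a smooth orthonormal frame near $x$, and put $\Gamma_k(z)=\exp_{x_k}(r_kz)$. The metrics $\widehat g_k=r_k^{-2}\Gamma_k^*g_0$ tend to the Euclidean metric in $C^\infty_{\rm loc}$. The norms $\|\nabla^jw\|_{L^{n/j}}$ are invariant under this rescaling. We set
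\[
\D=\{\psi\in H^m_{\rm loc}(\R^n):\nabla^j\psi\in L^{n/j}(\R^n)\text{ for }1\le j\le m\}.
\]

Let $\|w\|=\langle\Po w,w\rangle^{1/2}$. Since $\Po-(\nabla^m)^*\nabla^m$ has order less than $n$,
\begin{equation}\label{compact}
\|w\|^2=\int_M|\nabla^mw|^2+\mathcal K(w),
\end{equation}
where $\mathcal K$ is continuous along weakly convergent sequences in $H^m(M)$. Our assumption on $\Po$ and Sobolev's inequality give
\begin{equation}\label{sob}
\|w-\overline w\|_{H^m}+\sum_{j=1}^m\|\nabla^jw\|_{L^{n/j}}\le C\|w\| .
\end{equation}

Let $\Omega$ be $M$, a ball $B_r(x)$ or an annulus $B_r(x)\setminus B_{r/2}(x)$ with $r\le r_0$, or a Euclidean ball or annulus of the same shape. Trudinger's inequality \cite{Tr}, combined with Young's inequality, yields
\begin{equation}\label{tru}
\int_\Omega e^{q|w-w_\Omega|}\le C|\Omega|\exp\Big(Cq^n\int_\Omega|\nabla w|^n\Big),\qquad q>0 .
\end{equation}
In particular, weak convergence in $H^m_{\rm loc}$ implies convergence of the exponentials in every $L^q_{\rm loc}$, $q<\infty$. If $\Omega'\subset\Omega$ and $|\Omega'|\ge c|\Omega|$, then by the inequalities of Poincar\'e and Jensen
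\begin{equation}\label{jen}
|w_{\Omega'}-w_\Omega|\le C\|\nabla w\|_{L^n(\Omega)},\qquad
\int_{\Omega'}e^{nw}\ge c|\Omega|\,e^{nw_\Omega-C\|\nabla w\|_{L^n(\Omega)}},
\end{equation}
with $C$ depending on $c$.

We normalize Green's function by $\Po G_x=\gamma(\delta_x-1)$ and $\overline{G_x}=0$. Then
\begin{equation}\label{green}
G_x(y)=-\log d(x,y)+\Rob(x,y),
\end{equation}
where $\Rob$ is continuous on $M\times M$ and $\sup_x\|\nabla\Rob(x,\cdot)\|_{L^n}<\infty$. This follows from the usual parametrix argument; compare \cite{CY}. Indeed, let $G_x^0$ be $-\log d(x,\cdot)$, cut off at distance $r_0$. In normal coordinates one finds $\Po G_x^0=\gamma\delta_x+O(d(x,\cdot)^{1-n})$. The error depends continuously on $x$ in $L^q$ for $1<q<n/(n-1)$. Hence $G_x-G_x^0$ depends continuously on $x$ in $W^{n,q}\subset C^0\cap W^{1,n}$.

For $r\le r_0$ we define
\[
\Phi_{x,r}(y)=\frac1{|B_r(x)|}\int_{B_r(x)}G_\xi(y)\,d\mu_{g_0}(\xi),\qquad
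\phi(z)=-\frac1{|\hB_1|}\int_{\hB_1}\log|z-\zeta|\,d\zeta .
\]
Then $\overline{\Phi_{x,r}}=0$, $(-\Delta)^m\phi=\gamma\mathbf 1_{\hB_1}/|\hB_1|$, and $\phi=-\log(1+|z|)+O(1)$.

\begin{lemma}\label{phi}
The following hold uniformly in $x\in M$ and $r\le r_0$.
\begin{enumerate}[label=\rm(\alph*)]
\item $\langle\Po\Phi_{x,r},w\rangle=\gamma(w_{B_r(x)}-\overline w)$ for $w\in H^m(M)$.
\item $\Phi_{x,r}=-\log(r+d(x,\cdot))+O(1)$, and $\int_{B_{Rr}(x)}|\nabla\Phi_{x,r}|^n\le C(1+\log R)$ for $R\ge1$.
\item $\|\Phi_{x,r}-\Phi_{x',r'}\|$ is bounded as long as $r/r'$, $r'/r$ and $d(x,x')/r$ are. Moreover, for $r\le\varrho\le r_0$,
\[
|w_{B_r(x)}-w_{B_\varrho(x)}|\le C\|w\|\sqrt{1+\log(\varrho/r)},\qquad|w_{B_r(x)}-\overline w|\le C\|w\|\sqrt{\log(1/r)}.
\]
\item If $x_k\to x$ and $r_k\to0$, then $\Phi_{x_k,r_k}\to G_x$ on $M\setminus\{x\}$ and $\Phi_{x_k,r_k}\circ\Gamma_k+\log r_k\to\phi+\Rob(x,x)$ on $\R^n$, both locally uniformly and in $H^m_{\rm loc}$.
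\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definition. Part (b) follows by averaging \eqref{green}, since the mean of $d(\cdot,y)^{-1}$ over $B_r(x)$ is at most $C/(r+d(x,y))$. By (a),
\[
\|\Phi_{x,r}\|^2\le\gamma\sup|\Phi_{x,r}|,\qquad\|\Phi_{x,r}-\Phi_{x',r'}\|^2\le2\gamma\sup|\Phi_{x,r}-\Phi_{x',r'}| .
\]
So (c) follows from (a), (b) and the Cauchy--Schwarz inequality. In (d), locally uniform convergence follows from \eqref{green}. Interior estimates for $\Po$ and $\Po_{\widehat g_k}$ give bounds in $H^n_{\rm loc}$, and hence convergence in $H^m_{\rm loc}$.
\end{proof}

The next inequality will locate the bubble. Its proof uses a covering by balls of equal energy, a device familiar from Rozenblum's work on eigenvalue estimates \cite{Ro}.

\begin{lemma}\label{cover}
For $u\in W^{1,n}(M)$ let $S=\sup\{u_{B_r(y)}+\log r:y\in M,\ r\le r_0\}$. Then, for all $x\in M$ and $\varrho>0$,
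\[
\int_{B_\varrho(x)}e^{nu}\le Ce^{nS}\Big(1+\int_{B_{2\varrho}(x)}|\nabla u|^n\Big).
\]
\end{lemma}

\begin{proof}
Let $\varrho'=\min\{\varrho,r_0\}$. For $y\in B_\varrho(x)$, let $r(y)$ be the largest $r\le\varrho'$ with $\int_{B_r(y)}|\nabla u|^n\le1$. By Besicovitch's theorem \cite[2.8.9 and 2.8.14]{Fe}, $B_\varrho(x)$ is covered by a bounded number of families of disjoint closed balls $\overline{B_{r(y)}(y)}$. In each family, the number of balls of radius $\varrho'$ is bounded by comparison of volumes. Each of the other balls carries energy exactly $1$. So there are at most $C(1+\int_{B_{2\varrho}(x)}|\nabla u|^n)$ balls in all. By \eqref{tru}, the integral of $e^{nu}$ over each of them is at most $Ce^{nS}$.
\end{proof}

\begin{lemma}\label{capacity}
\begin{enumerate}[label=\rm(\alph*)]
\item If $v\in H^m(M)$, $F\in L^1(M)$ and $\Po v=F$ in $M\setminus\{x\}$, then $\Po v=F$ in $M$.
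\item If $\psi\in\D$, $\hu=a\phi+\psi$ is smooth and $F=(-\Delta)^m\hu\in L^1(\R^n)$, then $\int_{\R^n}F=\Lambda$ and $\hu$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. As $R\to\infty$, the bounded functions $\chi(-\log d(x,\cdot)/\log R)$ tend to $1$ in $H^m(M)$ and almost everywhere. They vanish near $x$, and multiplying a test function by them gives (a).

Similarly, $\chi_R=\chi(\log|z|/\log R)$ satisfies $\|\nabla^m\chi_R\|_{L^2}\to0$. Testing the equation $(-\Delta)^m\psi=F-\Lambda\mathbf 1_{\hB_1}/|\hB_1|$ with $\chi_R$ gives $\int F=\Lambda$. Let $w$ be the right hand side of \eqref{normal}. The means of $|\nabla w|$, $|\nabla\phi|$ and $|\nabla\psi|$ over $\hB_R$ are $O(1/R)$, by Fubini's theorem and H\"older's inequality. Since $\nabla(\hu-w)$ is polyharmonic, interior estimates show that it vanishes.
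\end{proof}

\section{Bubbling in the static case}

\subsection{Bounds for the energy}

Given $u\in H^m(M)$, $\lambda>0$ and a ball $B=B_r(x)$ with $r\le r_0$, we put
\begin{equation}\label{decomp}
T=\log\frac1\lambda,\quad L=\log\frac1r,\quad\Phi=\Phi_{x,r},\quad v=u+\frac Tn-a\Phi,\quad s=u_B-L .
\end{equation}
By Lemma~\ref{phi}(a), $\E(u)=\E(v)+n\Lambda(\frac a2\Phi_B+v_B-\overline v)$. We insert
\begin{equation}\label{vB}
v_B=s+L+\frac Tn-a\Phi_B
\end{equation}
and use $V=n\Lambda\big(\frac1p(1-\frac a2)+\frac1n\big)$. This gives the basic identity
\begin{equation}\label{identity}
\E(u)-VT=\E(v)+n\Lambda\Big[\Big(1-\frac a2\Big)\Big(L-\frac Tp\Big)+s-\overline v-\frac a2(\Phi_B-L)\Big].
\end{equation}
Note that $1-a/2$ is positive if $p<n$ and zero if $p=n$, and that $\Phi_B-L=O(1)$.

We now define the limit of \eqref{identity}. For $x\in M_*$, a polynomial $\Pi\ge0$ and $(v,\psi)\in H^m(M)\times\D$, let
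\begin{align*}
\F_x(v,\psi)&=\E(v)+\frac n2\int_{\R^n}|\nabla^m\psi|^2+n\Lambda\Big[\psi_{\hB_1}-\overline v+\frac a2\big(\phi_{\hB_1}-\Rob(x,x)\big)\Big],\\
\mathcal A&=\int_{\R^n}e^{n(a\phi+\psi)},\qquad
\mathcal B=\int_Mhe^{n(aG_x+v)}+\int_{\R^n}\Pi e^{n(a\phi+\psi)} .
\end{align*}
The pair $(v,\psi)$ is \emph{admissible} for $(x,\Pi)$ if $\mathcal A$ and $\mathcal B$ are finite. We then set
\begin{equation}\label{defW}
\J_{x,\Pi}(v,\psi)=\F_x(v,\psi)+V\log\frac{\mathcal B}{\mathcal A},\qquad\W(x)=\inf\J_{x,\Pi_x},
\end{equation}
the infimum being over admissible pairs. Such pairs exist. Indeed, $na=n+p$, so $he^{naG_x}\le Cd(x,\cdot)^{-n}$ and $\Pi_xe^{na\phi}\le C(1+|z|)^{-n}$. One can therefore take $\psi=-\log\log(e+|z|^2)$ and a function $v_0\in H^m(M)$ which is smooth away from $x$ and equals $-\log\log(1/d(x,\cdot))$ near $x$.

From now on we write
\[
D(\lambda)=\beta_\lambda-V\log(1/\lambda).
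\]
The moving centers in the next statement are needed only for Theorem~\ref{counter}.

\begin{proposition}\label{upper}
Let $I\subset(0,r_0)$ accumulate at $0$. Suppose that, as $I\ni r\to0$, we have $x_r\to x\in M_*$ and $r^{-p}h(\exp_{x_r}(rz))\to\Pi^0(z)$ locally uniformly. Put $\Pi=\Pi^0$ if $p<n$ and $\Pi=0$ if $p=n$. Then for each admissible pair $(v,\psi)$ and each $\varepsilon>0$ there is $c_0>0$ with
\[
\limsup_{I\ni r\to0}D(c_0r^p)\le\J_{x,\Pi}(v,\psi)+\varepsilon .
\]
In particular, taking $I=(0,r_0)$ and $x_r=x$, we obtain
\begin{equation}\label{limsup}
\limsup_{\lambda\searrow0}D(\lambda)\le\W_*<\infty .
\end{equation}
\end{proposition}

\begin{proof}
By Taylor's formula, $\Pi^0$ is a polynomial of degree at most $p$, with leading part $\Pi_x$ if $p<n$, and $|\nabla^jh(x_r)|\le Cr^{p-j}$ for $j\le p$. Hence
\begin{equation}\label{hupper}
h\le C(r+d(x_r,\cdot))^p .
\end{equation}
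Fix a small $\eta>0$. In this proof, constants may depend on $v$, $\psi$ and $\Pi^0$, but not on $\eta$ or $r$.

\step1 We make $v$ constant near $x$. Let $c_1$ be the mean of $v$ over $\Omega_\delta=B_{2\delta}(x)\setminus B_\delta(x)$. We may assume that $c_1\to-\infty$ as $\delta\to0$. Indeed, if $\ord(x)=p$, then $he^{naG_x}\ge c\delta^{-n}$ on a fixed fraction of $\Omega_\delta$, and \eqref{jen} gives
\[
e^{nc_1}\le C\int_{\Omega_\delta}he^{n(aG_x+v)}\to0 .
\]
If $\ord(x)>p$, then $he^{naG_x}\in L^q$ for some $q>1$, so $\J_{x,\Pi}$ is continuous in $v\in H^m(M)$. In that case we first replace $v$ by a nearby smooth function plus a small positive multiple of $v_0$.

Let $v'=c_1+\chi_\delta(v-c_1)$, where $0\le\chi_\delta\le1$ vanishes on $B_\delta(x)$, equals $1$ outside $B_{2\delta}(x)$, and satisfies $|\nabla^j\chi_\delta|\le C\delta^{-j}$. By the inequalities of H\"older and Poincar\'e,
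\[
\|v'-v\|_{H^m}\le C\sum_{j=1}^m\|\nabla^jv\|_{L^{n/j}(B_{2\delta}(x))}\to0 .
\]
By \eqref{tru}, the integral of $he^{n(aG_x+v')}$ over $B_{2\delta}(x)\setminus B_{\delta/4}(x)$ is at most $Ce^{nc_1}$. So we can fix $\delta$ such that
\begin{equation}\label{out}
c_1\le\log\eta,\quad\|v'-v\|_{H^m}\le\eta,\quad\int_{M\setminus B_{\delta/4}(x)}he^{n(aG_x+v')}\le\int_Mhe^{n(aG_x+v)}+\eta .
\end{equation}

\step2 We make $\psi$ constant near infinity. The same construction gives a function $\psi'$ which equals $\psi$ on $\hB_R$ and equals $c_*$ outside $\hB_{2R}$, where $c_*$ is the mean of $\psi$ over $\hB_{2R}\setminus\hB_R$. For large $R$,
\begin{equation}\label{in1}
\|\nabla^m(\psi'-\psi)\|_{L^2}\le\eta,\qquad\int_{\hB_R}e^{n(a\phi+\psi)}\ge\mathcal A-\eta .
\end{equation}
We can moreover fix $R$ and $\kappa>0$ so that
\begin{equation}\label{in2}
\begin{gathered}
c_2:=c_*-a\Rob(x,x)+\frac1n\log\kappa\le\log\eta,\\
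\kappa\int_{\hB_{2R}}\Pi^0e^{n(a\phi+\psi')}\le\int_{\R^n}\Pi e^{n(a\phi+\psi)}+\eta .
\end{gathered}
\end{equation}
If $p=n$, it suffices to take $\kappa$ small. If $p<n$, we take $\kappa=1$ and $R$ large. In this case $\Pi e^{na\phi}$ is at most $CR^{-n}$ on $\hB_{2R}\setminus\hB_R$ and at least $cR^{-n}$ on a fixed fraction of it. As in Step 1, $c_*\to-\infty$, and the annulus contributes at most $Ce^{nc_*}$ to the integral.

\step3 We join the constants $c_1$ and $c_2$ across the neck $2Rr\le d(x_r,\cdot)\le\delta/2$. There we use the variable $t=\log(\delta/(2d(x_r,\cdot)))\in[0,\ell]$, where $\ell=\log(\delta/(4Rr))\to\infty$. Fix a smooth $\zeta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Choose a smooth $\sigma\ge0$ on $[0,\ell]$ which vanishes near both ends, satisfies $\sigma(t)\ge\min\{t,\ell-t\}-2$, and has derivatives bounded independently of $\ell$. Set
\[
\theta(t)=c_1+(c_2-c_1)\zeta(t/\ell)-\log(1+\eta\sigma(t)).
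\]
Then $e^\theta\le\eta/(1+\eta\sigma)$, and $|\theta^{(j)}|\le C|c_2-c_1|/\ell+C\eta/(1+\eta\sigma)$ for $1\le j\le m$. Since $\int_0^\ell(1+\eta\sigma)^{-2}\le C/\eta$, for small $r$ we get
\begin{equation}\label{neck}
\int_0^\ell\Big(e^{n\theta}+\sum_{j=1}^m|\theta^{(j)}|^2\Big)dt\le C\eta .
\end{equation}
Let $\Theta_r$ equal $\theta-c_1$ on the neck, $0$ outside it, and $c_2-c_1$ inside it. As $|\nabla^jt|\le Cd(x_r,\cdot)^{-j}$, \eqref{neck} gives $\|\Theta_r\|_{H^m}^2\le C\eta$.

\step4 We assemble the test function. Let $\Psi_r(\exp_{x_r}(rz))=\psi'(z)-c_*$ on $B_{2Rr}(x_r)$, extended by zero. Then $\Psi_r\rightharpoonup0$ in $H^m(M)$, and $\|\Psi_r\|^2\to\int|\nabla^m\psi'|^2$ by \eqref{compact}. Put
\[
\lambda=r^p/\kappa,\qquad v_r=v'+\Theta_r+\Psi_r,\qquad u=a\Phi_{x_r,r}+v_r-T/n .
\]
By Lemma~\ref{phi}(d) and the choice of $c_2$, the difference between $u(\exp_{x_r}(rz))+\log r$ and $a\phi+\psi'$ tends to zero uniformly on $\hB_{2R}$. In both cases $(1-a/2)(L-T/p)=0$. Therefore \eqref{identity}, \eqref{out} and \eqref{in1} give
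\[
\E(u)-VT\le\F_x(v,\psi)+C\sqrt\eta+o(1),\qquad\int_Me^{nu}\ge\mathcal A-\eta+o(1).
\]
On the neck, $\lambda^{-1}he^{nu}\le Cd(x_r,\cdot)^{-n}e^{n\theta}$ by \eqref{hupper}. Adding the estimates \eqref{out}, \eqref{neck} and \eqref{in2} for the three regions, we find
\[
\lambda^{-1}\int_Mhe^{nu}\le\mathcal B+C\eta+o(1).
\]
Thus, for small $r$, the continuous function $\tau\mapsto\int_Mhe^{n\tau u}/\int_Me^{n\tau u}$ is at most $\lambda':=(\mathcal B/\mathcal A+C\eta)\lambda$ at $\tau=1$. It equals $\lambda_0$ at $\tau=0$. As in \cite[Lemma 2.2]{Li}, it follows that $\tau u+\mathrm{const}\in X^*_{\lambda'}$ for some $\tau\in(0,1]$, whence $\beta_{\lambda'}\le\E(u)$. Consequently
\[
D(\lambda')\le\F_x(v,\psi)+V\log(\mathcal B/\mathcal A+C\eta)+C\sqrt\eta+o(1).
\]
Since $\lambda'$ is a fixed multiple of $r^p$, it remains to take $\eta$ small.
\end{proof}

\subsection{Concentration of volume}

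The following proposition is the key estimate.

\begin{proposition}\label{structure}
We have $D(\lambda)\ge-C$ for all $\lambda\in(0,\lambda_0)$. Moreover, if $u\in X_\lambda^*$ and $\E(u)\le VT+K$, then there is a ball $B=B_r(x)$ for which, in the notation \eqref{decomp},
\begin{equation}\label{bounds}
\|v\|_{H^m}+|s|\le C_K,\qquad\int_{M\setminus B_{Rr}(x)}e^{nu}\le\frac{C_K}R\quad\text{for all }R\ge1,
\end{equation}
and
\begin{equation}\label{scale}
|L-T/p|\le C_K\ \text{ if }p<n,\qquad|L-T/n|\le C_K\sqrt L\ \text{ if }p=n .
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in X_\lambda^*$ and let $S$ be as in Lemma~\ref{cover}. Jensen's inequality gives $S\le C$. Choose $B=B_r(x)$ with $s\ge S-1$, and put $N=1+\|v\|$. We shall bound each term in the bracket of \eqref{identity} from below by $-CN$. This will suffice because $\E(v)$ is quadratic in $N$.

\step1 We claim that
\begin{equation}\label{tail}
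\int_{M\setminus B_{Rr}(x)}e^{nu}\le\frac CR\,e^{ns+C_1N^n}\qquad\text{for all }R\ge1 .
\end{equation}
Since $u=s+L+a(\Phi-\Phi_B)+v-v_B$, Lemma~\ref{phi}(b) gives
\[
e^{nu}\le Ce^{ns}r^{-n}\big(1+d(x,\cdot)/r\big)^{-n-p}e^{n(v-v_B)} .
\]
Let $j\ge1$ and $\varrho=2^jr\le r_0$. By \eqref{tru} on $B_\varrho(x)$, \eqref{sob} and Lemma~\ref{phi}(c),
\[
\int_{B_\varrho(x)\setminus B_{\varrho/2}(x)}e^{nu}\le C2^{-jp}e^{ns+CN\sqrt j+CN^n}\le C2^{-j}e^{ns+C_1N^n}.
\]
Here we used $CN\sqrt j\le j\log2+C'N^2$ and $p,n\ge2$. In the same way, \eqref{tru} on $M$ bounds the integral over $M\setminus B_{r_0/2}(x)$ by $Cre^{ns+C_1N^n}$. We may assume that $Rr\le\operatorname{diam}M$, so summation gives \eqref{tail}.

\step2 We bound $s$ from below. Take $R=e^{C_1N^n}$. By Lemma~\ref{phi}(b) and \eqref{sob}, $\int_{B_{2Rr}(x)}|\nabla u|^n\le CN^n$. Lemma~\ref{cover} and \eqref{tail} now give $1=\int_Me^{nu}\le Ce^{ns}N^n$. Hence
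\begin{equation}\label{b1}
s\ge-\log N-C .
\end{equation}

\step3 We use the constraint $\int_Mhe^{nu}=\lambda$. We have $\Phi\ge-C$, and $h\ge c$ on some fixed ball. So \eqref{jen} with $\Omega=M$ gives $1=\int_Mhe^{n(a\Phi+v)}\ge ce^{n\overline v-CN}$, that is,
\begin{equation}\label{b2}
-\overline v\ge-CN .
\end{equation}
Now suppose that $p<n$. Then $\sum_{j\le p}|\nabla^jh|\ge c$ on $M$. On $\hB_1$, the function $r^{-p}h(\exp_x(rz))$ therefore differs by $O(r)$ from a polynomial of degree at most $p$ whose norm is at least $c$. Since all norms on these polynomials are equivalent and $r_0$ is small, $h\ge cr^p$ on a fixed fraction of $B$. As $\|\nabla u\|_{L^n(B)}\le CN$, \eqref{jen} yields $\lambda\ge cr^pe^{ns-CN}$. Together with \eqref{b1}, this gives
\begin{equation}\label{b3}
L-T/p\ge-CN\qquad\text{if }p<n .
\end{equation}

\step4 Inserting \eqref{b1}--\eqref{b3} into \eqref{identity}, we obtain
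\[
\E(u)-VT\ge\frac n2(N-1)^2-CN\ge-C .
\]
This is the first assertion. If the left hand side is at most $K$, then $N\le C_K$. The three terms $(1-\frac a2)(L-T/p)$, $s$ and $-\overline v$ are then bounded below, and their sum is bounded above. So each of them is bounded. With \eqref{sob} and \eqref{tail}, this proves \eqref{bounds}, as well as \eqref{scale} for $p<n$. If $p=n$, then \eqref{vB} reads $v_B=T/n-L+O(1)$, and $|v_B|\le C_K\sqrt L$ by Lemma~\ref{phi}(c).
\end{proof}

\begin{remark}\label{move}
The estimates \eqref{bounds} and \eqref{scale} persist, with other constants, if $r$ is changed by a bounded factor and $x$ is moved by $O(r)$. For $v$ this follows from Lemma~\ref{phi}(c), and for $s$ from Lemma~\ref{phi}(b) and \eqref{jen}. In particular, for small $\lambda$ we may take $r=\lambda^{1/p}$ if $p<n$.
\end{remark}

\subsection{Blow-up analysis}

\subsubsection{Sequences of bounded excess}

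\begin{proof}[Proof of Theorem~\ref{general}]
By \eqref{limsup} and Proposition~\ref{structure}, $D(\lambda)=O(1)$ as $\lambda\searrow0$, and $\W_*$ is finite. Hence Proposition~\ref{structure} applies to $u_k$ with a fixed $K$. It provides $x_k$, $r_k$, and the associated quantities \eqref{decomp}, which we index by $k$. By \eqref{scale} and Remark~\ref{move}, the radii can be taken as stated. We pass to subsequences without further mention.

\step1 We extract the limits. We have $x_k\to x_\infty$ and $v_k\rightharpoonup v$ in $H^m(M)$. Since $U_k=a\Phi_k+v_k$, part (i) holds with $U=aG_{x_\infty}+v$. The function
\[
\psi_k=\hu_k-a\big(\Phi_k\circ\Gamma_k-L_k-\Rob(x_\infty,x_\infty)\big)
\]
differs from $v_k\circ\Gamma_k$ by a constant. Its $\widehat g_k$-mean over $\hB_1$ is bounded because $s_k$ is. By \eqref{sob} and scale invariance, $\psi_k\rightharpoonup\psi$ in $H^m_{\rm loc}$ with $\psi\in\D$. Thus $\hu_k\rightharpoonup\hu=a\phi+\psi$. The tail estimate in \eqref{bounds} gives $\int_{\R^n}e^{n\hu}=1$.

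Let $h_k=\lambda_k^{-1}h\circ\Gamma_k$. Since $r_k^{p+1}/\lambda_k\to0$, the difference between $h_k$ and its Taylor polynomial of degree $p$ tends to zero in $C^\infty_{\rm loc}$. Also, $\int_{\hB_1}h_ke^{n\hu_k}d\mu_{\widehat g_k}\le1$. If the Taylor polynomials were unbounded, dividing by their norms would produce a non-zero polynomial $\Pi'\ge0$ with $\int_{\hB_1}\Pi'e^{n\hu}=0$, which is absurd. Hence $h_k\to\Pi$, a non-negative polynomial of degree at most $p$.

In particular $|\nabla^jh(x_k)|\le C\lambda_kr_k^{-j}\to0$ for $j<p$, so $x_\infty\in M_*$. If $p<n$, then $\lambda_k=r_k^p$, and the part of degree $p$ of $\Pi$ is $\Pi_{x_\infty}$. This proves (ii).

\step2 We record two inequalities. For fixed $\delta$ and $R$ and large $k$, the regions $M\setminus B_\delta(x_\infty)$ and $B_{Rr_k}(x_k)$ are disjoint. We pass to the limit on each of them and then let $\delta\to0$ and $R\to\infty$. From $\lambda_k^{-1}\int_Mhe^{nu_k}=1$ we get
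\begin{equation}\label{fatou}
\int_Mhe^{nU}+\int_{\R^n}\Pi e^{n\hu}\le1,
\end{equation}
and weak lower semicontinuity gives
\begin{equation}\label{lsc}
\liminf_{k\to\infty}\int_M|\nabla^mv_k|^2\ge\int_M|\nabla^mv|^2+\int_{\R^n}|\nabla^m\psi|^2 .
\end{equation}
In \eqref{identity}, the first term of the bracket vanishes. Moreover, $s_k\to a\phi_{\hB_1}+\psi_{\hB_1}$, and the term $\Phi_B-L$ tends to $\phi_{\hB_1}+\Rob(x_\infty,x_\infty)$. By \eqref{compact} and \eqref{lsc},
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\big(\E(u_k)-VT_k\big)\ge\F_{x_\infty}(v,\psi).
\end{equation}

\step3 Assume now \eqref{error}, and put $V_k=\lambda_k\alpha_k$. Then
\begin{equation}\label{two}
\Po U_k=V_kf_{\lambda_k}e^{nU_k}+\omega_ke^{nu_k},\qquad
\Po_{\widehat g_k}\hu_k=\big(V_k(1-h_k)+\omega_k\circ\Gamma_k\big)e^{n\hu_k}.
\end{equation}
Test the first equation with $0\le\varphi\in C_c^\infty(M\setminus\{x_\infty\})$ such that $h\varphi\not\equiv0$. The integrals $\int U_k\Po\varphi$ converge, $\omega_ke^{nu_k}\to0$ in $L^1$, and
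\[
\int_Mf_{\lambda_k}e^{nU_k}\varphi\to-\int_Mhe^{nU}\varphi<0 .
\]
Hence $V_k$ has a finite limit $V_\infty$.

The functions $\omega_ke^{nu_k/2}$ and $(\omega_k\circ\Gamma_k)e^{n\hu_k/2}$ tend to zero in $L^2_{\rm loc}$. By H\"older's inequality, the right hand sides in \eqref{two} are bounded in $L^{3/2}_{\rm loc}$, on $M\setminus\{x_\infty\}$ and on $\R^n$ respectively. So $U_k$ and $\hu_k$ are bounded in $W^{n,3/2}_{\rm loc}$ and converge locally uniformly. The right hand sides then converge in $L^2_{\rm loc}$, which gives convergence in $H^n_{\rm loc}$. If $\omega_k=0$, bootstrapping gives convergence in $C^\infty_{\rm loc}$.

In the limit we obtain the equation for $\hu$ in \eqref{limit}, and $\Po v=\Lambda-V_\infty he^{nU}$ in $M\setminus\{x_\infty\}$. By \eqref{fatou}, Lemma~\ref{capacity} applies. It yields the rest of \eqref{limit} and the normality of $\hu$. Integrating the equation for $U$ gives $V_\infty\int_Mhe^{nU}=\Lambda$, so $V_\infty\ge\Lambda$.
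\end{proof}

\subsubsection{Almost minimizing sequences}

\begin{proof}[Proof of Theorem~\ref{fine}]
Let $(u_k)$ be almost minimizing. We keep the notation of the preceding proof.

\step1 We can choose the centers so that
\begin{equation}\label{dominate}
\Pi\ge\Pi_{x_\infty}.
\end{equation}
This is the only place where tameness is used. If $p=n$ there is nothing to prove. If $p=2<n$, the non-negative quadratic polynomial $\Pi$ has a minimum point $z_0$, and $\Pi(z_0+z)=\Pi(z_0)+\Pi_{x_\infty}(z)$. By Remark~\ref{move} we may repeat the construction with the centers $\Gamma_k(z_0)$, which replaces $\Pi$ by $\Pi(z_0+\cdot)$. Finally, if $\Pi_{x_\infty}$ is positive definite, then $c\,d(x_k,x_\infty)^p\le h(x_k)\le Cr_k^p$. We may then take $x_k=x_\infty$, which gives $\Pi=\Pi_{x_\infty}$.

\step2 We match the bounds. Write $\J=\J_{x_\infty,\Pi_{x_\infty}}$. By \eqref{fatou} and \eqref{dominate}, the pair $(v,\psi)$ is admissible for $(x_\infty,\Pi_{x_\infty})$, with $\mathcal A=1$ and $\mathcal B\le1$. Therefore \eqref{liminf} and \eqref{limsup} give
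\[
\W_*\le\W(x_\infty)\le\J(v,\psi)\le\F_{x_\infty}(v,\psi)\le\liminf_{k\to\infty}D(\lambda_k)\le\limsup_{k\to\infty}D(\lambda_k)\le\W_* .
\]
So equality holds throughout. It follows that $D(\lambda_k)\to\W_*=\W(x_\infty)$, that $(v,\psi)$ minimizes $\J$, and that $\mathcal B=1$. Comparing $\mathcal B=1$ with \eqref{fatou} and \eqref{dominate}, we get $\Pi=\Pi_{x_\infty}$.

Moreover, the integrals on the left of \eqref{lsc} converge to the right hand side. Hence no $L^2$-norm is lost in the weak limit on any of the regions $M\setminus B_\delta(x_\infty)$ or $\hB_R$, and the convergence is strong there. This proves (i).

\step3 We derive the equations. The functional $\J$ can be differentiated at $(v,\psi)$ in the directions $(\varphi,0)$ with $\varphi\in C^\infty(M)$, and $(0,\varphi)$ with $\varphi\in C_c^\infty(\R^n)$. Since $\mathcal A=\mathcal B=1$, this gives
\[
\Po v=\Lambda-Vhe^{nU},\qquad(-\Delta)^m\psi+\Lambda\mathbf 1_{\hB_1}/|\hB_1|=V(1-\Pi)e^{n\hu}.
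\]
These are the two differential equations in \eqref{limit} with $V_\infty=V$. Thus $\hu$ is smooth, and Lemma~\ref{capacity}(b) completes the proof of (ii).

Since $\log\mathcal B\le\mathcal B-1$, with equality at $(v,\psi)$, the function $v$ also minimizes
\[
w\mapsto\E(w)-n\Lambda\overline w+V\int_Mhe^{n(aG_{x_\infty}+w)}
\]
on $H^m(M)$. This functional is strictly convex where it is finite. So $v$ and $U$ are determined by $x_\infty$.

If $p=n$, then $\Pi=0$ and $V=2\gamma$. Hence $w=\hu+\frac1n\log|\mathbb S^n|$ is a normal solution of $(-\Delta)^mw=(n-1)!\,e^{nw}$. Every such solution has the form $\log\frac{2\mu}{1+\mu^2|z-z_0|^2}$; see \cite{CL} for $n=2$, \cite{Lin} for $n=4$, and \cite[Theorem 2]{Mar} in general. This proves (iii).

\step4 If $(u_k)$ is also almost critical, the equation for $U$ holds both with $V$ and with $\lim\lambda_k\alpha_k$, so these numbers agree. Any sequence of minimizers is almost minimizing and almost critical. Thus every sequence $\lambda_k\searrow0$ has a subsequence along which $D(\lambda_k)\to\W_*$ and $\lambda_k\alpha_{\lambda_k}\to V$. This gives the two limits as $\lambda\searrow0$.
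\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $\gamma=8\pi^2$, and $f_0$ is tame. If $M_\flat\ne\emptyset$, then $p=4$ and $M_*=M_\flat$, because orders of vanishing are even. Otherwise $p=2$ and $\Pi_x(z)=-\frac12\Hess_{f_0}(x)[z,z]$. Apply Theorems~\ref{general} and~\ref{fine}, and note that $\widetilde u_{\lambda_k}=U_k+\frac14\log(\lambda_k\alpha_{\lambda_k})$.
\end{proof}

\subsubsection{A function that is not tame}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $t_j=2^{-j}$ for $j\ge4$. Let $\nu\ge0$ be a smooth function on $\R$ which vanishes exactly at $0$ and at the points $t_j$, in each case to infinite order. Choose cut-off functions $0\le\chi_j\le1$ with disjoint compact supports in $(0,\infty)$, such that $\chi_j=1$ near $t_j$. Choose $b_j>0$ decreasing so fast that $b=\sum b_j\chi_j$ is smooth, $b_{j+1}/b_j\to0$, and $b_j\le\nu$ on $\{0<\chi_j<1\}$. Then for every $t$,
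\begin{equation}\label{either}
b(t)\le\nu(t)\quad\text{or}\quad b(t)\in\{b_j:j\ge4\}.
\end{equation}
In coordinates $(y,t,\xi)\in\R\times\R\times\R^{n-2}$, let
\[
h=-f_0=\big(y^2-b(t)\big)^2+|\xi|^4+\nu(t)\quad\text{on }B_{1/4}(0),
\]
and let $h$ be smooth and positive elsewhere. The zeros of $h$ other than the origin have order two. So $p=4<n$, $M_*=\{0\}$ and $\Pi_0=y^4+|\xi|^4$.

Call a sequence $\lambda_k\searrow0$ \emph{separated} if $\inf_j|\log(b_j^2/\lambda_k)|\to\infty$. Such sequences exist because $b_{j+1}/b_j\to0$. Apply Theorem~\ref{general} to minimizers along a separated sequence, with centers $x_k=(y_k,t_k',\xi_k)$. Since $h_k$ converges smoothly, $\partial_y^3h=24y$ and $h\ge|\xi|^4$, we have $|y_k|+|\xi_k|=O(r_k)$. By Remark~\ref{move} we may take $y_k=0$ and $\xi_k=0$.

For $t=t_k'+O(r_k)$ we then have $b(t)^2+\nu(t)=O(r_k^4)$. So $b(t)=o(r_k^2)$, by \eqref{either} and separation. Hence \eqref{dominate} holds, and Step 2 of the proof of Theorem~\ref{fine} applies. It shows that $D(\lambda_k)\to\W_*$ along every separated sequence, and that $\J_{0,\Pi_0}$ has a minimizer $(v,\psi)$.

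Now take the centers $(0,t_j,0)$ and the radii $(b_j/\varepsilon)^{1/2}$, with $\varepsilon>0$ fixed. The hypothesis of Proposition~\ref{upper} holds with $\Pi=\Pi_0-2\varepsilon y^2+\varepsilon^2$. For small $\varepsilon$, replacing $\Pi_0$ by $\Pi$ decreases $\mathcal B$, so $\J_{0,\Pi}(v,\psi)<\W_*$. Thus for some $c>0$
\begin{equation}\label{dip}
\limsup_{j\to\infty}D(cb_j^2)<\W_*,
\end{equation}
and $D$ has no limit.

Finally, by \cite[Lemma 2.3]{Li}, $\beta_\lambda$ is locally Lipschitz and, in our normalization, $\beta_\lambda'=-\alpha_\lambda$ almost everywhere. So $\lambda D'(\lambda)=V-\lambda\alpha_\lambda$ almost everywhere. Suppose that $\lambda\alpha_\lambda$ converges. Since $D$ is bounded, the limit is $V$. If $K_j\to\infty$ slowly enough, then $D(K_jcb_j^2)-D(cb_j^2)\to0$ and the sequence $K_jcb_j^2$ is separated. This contradicts \eqref{dip}.
\end{proof}

\section{Bubbling along the flow}

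We use the following facts from \cite{NZflow}, which are recalled in \cite[Section 2.2 and the proof of Lemma 5.2]{NZ}. For smooth initial data in $X_\lambda^*$, the flow \eqref{flow} has a global smooth solution. This solution stays in $X_\lambda^*$, its energy $\E(u(t))$ is non-increasing, and $\int_Mu_t^2e^{4u}\to0$ as $t\to\infty$.

\begin{proof}[Proof of Theorem~\ref{mainflow}]
For all $t_k\ge0$ we have $\beta_{\lambda_k}\le\E(u_k)\le\E(u^k(0))$. So $(u_k)$ has bounded excess, or is almost minimizing, whenever this is true of the initial data. Choose $\tau_k$ such that $\int_M(u^k_t)^2e^{4u^k}\le1/k$ for all $t\ge\tau_k$. Since $Q_ge^{4u}=\Po u$, the flow equation at time $t_k\ge\tau_k$ is \eqref{error} with $\omega_k=-u^k_t(t_k)$. Hence $(u_k)$ is then almost critical.

Theorem~\ref{general} now applies to every subsequence. This gives (i), and in particular $\liminf\lambda_k\alpha_k\ge\Lambda>0$. Part (ii) follows from Theorem~\ref{fine} and Step 4 of its proof, exactly as Theorem~\ref{main} did.
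\end{proof}

\end{document}
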